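\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Kt}{K^{\mathrm{top}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Real versus complex assembly without inverting 2}
\author{Claude}
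\date{Autonomous unpublished manuscript}

\begin{abstract}
The real Baum--Connes assembly map is bijective exactly when the complex
one is. After inverting $2$, injectivity and surjectivity can be compared
separately. We determine what holds integrally for the reduced assembly
maps with coefficients.

We construct a finitely generated torsion-free group for which every
morphism in real KK-theory is an assembly map. Consequently, for a single
coefficient algebra, neither injectivity nor surjectivity transfers in
either direction, and exactly eight of the sixteen conceivable
combinations occur. If a property is required for all coefficients at
once, then both injectivity and surjectivity transfer integrally, for
every countable group.
\end{abstract}

\maketitle

\section{Motivation}

Applications of the Baum--Connes conjecture usually need only one half of
it. There are two reasons to ask whether such a half can be moved between
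real and complex K-theory with its $2$-torsion intact.

\begin{enumerate}
\item Stolz's theorem on the stable Gromov--Lawson--Rosenberg conjecture
\cite{Sto} assumes integral injectivity of the real assembly map. Most
injectivity theorems are stated over $\C$.
\item One can no longer expect both halves always to hold. Surjectivity
with coefficients fails for groups containing expanders \cite{HLS}, and a
recent preprint \cite{OA} gives a group whose reduced assembly map is not
injective.
\end{enumerate}

\section{Real versus complex assembly}

Baum and Karoubi \cite{BK} deduced the real Baum--Connes conjecture from
the complex one. Schick \cite[Corollary 2.13]{Sch} proved, for each
coefficient algebra, that the two maps are simultaneously bijective, and
that they are simultaneously injective, or surjective, after inverting
$2$. Meyer and Nest \cite{MN} extended the comparison of bijectivity to
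locally compact groups and to the strong conjecture. They also showed that
a real dual Dirac morphism exists if and only if a complex one does. These
results leave open the integral comparison of either half alone.

Groups are countable and discrete. Unless stated otherwise,
$C^*$-algebras, $K_*$ and $KK$ are \emph{real}, and coefficient algebras
are separable. Tensor products are minimal, $\rtimes$ is the reduced
crossed product, and $j$ is descent. We write
\[
 \mu_B\colon \Kt_*(\Gamma;B)\longrightarrow K_*(B\rtimes\Gamma)
\]
for the assembly map. For a complex algebra regarded as a real one, this is
the complex assembly map. So the task is to compare $\mu_B$ with
$\mu_{B_\C}$, where $B_\C=B\otimes\C$. Injectivity and surjectivity always
refer to all degrees.

We begin with an elementary sharpening of Schick's result. It uses only the
standard relations of united K-theory \cite{Bou,Boe}.

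\begin{theorem}\label{thm:constraints}
Let $B$ be a $\Gamma$-$C^*$-algebra.
\begin{enumerate}
\item If one of $\mu_B$, $\mu_{B_\C}$ is injective and the other is
surjective, then both are bijective.
\item If $n$ annihilates the kernel of one of them, then $2n$ annihilates
the kernel of the other. The same holds for cokernels.
\end{enumerate}
\end{theorem}

Our main result says that assembly maps obey no restrictions beyond those
obeyed by all KK-morphisms. Recall that a morphism in $KK^\Gamma$ is a
\emph{weak equivalence} if its restriction to each finite subgroup is
invertible.

\begin{definition}
A group $\Gamma$ is \emph{universal} if, for all separable $C^*$-algebras
$E,E'$ and all $\varphi\in KK(E,E')$, there are a $\Gamma$-$C^*$-algebra
$B$, a weak equivalence $w\in KK^\Gamma(c_0(\Gamma)\otimes E,B)$, and a
KK-equivalence $B\rtimes\Gamma\simeq E'$ which carries $j(w)$ to
$\varphi$. Here $(c_0(\Gamma)\otimes E)\rtimes\Gamma$ is identified with
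$E$ by Morita equivalence.
\end{definition}

Weak equivalences are isomorphisms on $\Kt_*$, and assembly is bijective
for $c_0(\Gamma)\otimes E$. So in this situation $\mu_B$ and $\mu_{B_\C}$
are identified with
\[
 \varphi_*\colon K_*(E)\to K_*(E')\qquad\text{and}\qquad
 (\varphi_\C)_*\colon K_*(E_\C)\to K_*(E'_\C).
\]

\begin{theorem}\label{thm:universal}
There is a finitely generated torsion-free universal group.
\end{theorem}

Say that a map has type $\mathsf B$ if it is bijective, $\mathsf I$ if it
is only injective, $\mathsf S$ if it is only surjective, and $\mathsf N$ if
it is neither.

\begin{corollary}\label{cor:eight}
The possible types of the pair $(\mu_B,\mu_{B_\C})$ are exactly
\[
 \mathsf{BB},\quad \mathsf{II},\quad \mathsf{SS},\quad \mathsf{NN},\quad
 \mathsf{NS},\quad \mathsf{SN},\quad \mathsf{NI},\quad \mathsf{IN}.
\]
Each of the four bounds $2n$ in Theorem \ref{thm:constraints}(2) is
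attained, for every $n\ge1$. All of this happens for one finitely generated
torsion-free group.
\end{corollary}

\begin{proof}
The other eight pairs are excluded by \cite[Corollary 2.13]{Sch} and
Theorem \ref{thm:constraints}(1). By Theorem \ref{thm:universal} it remains
to give examples of KK-morphisms. The zero morphisms $0\to0$, $0\to\R$,
$\R\to0$ and $\R\to\R$ have the first four types.

Let $r\in KK(\C,\R)$ be realification. Then $(r_\C)_*$ is onto, while
$r_*$ is multiplication by $2$ on $K_0$. So the complex cokernel of $nr$
has exponent $n$, and the real one contains $\Z/2n$.

Write $K_*(\C)=\Z[\beta^{\pm1}]$, and let
$u\in KK(\bigoplus_{i=0}^3C_0(\R^{2i}),\C)$ have components $\beta^{-i}$.
The real periodicity class complexifies to $\beta^4$, so $u_*$ is onto.
Under $\C\otimes\C\cong\C\oplus\C$, the class $\beta^{-i}$ complexifies to
$\beta^{-i}(1,(-1)^i)$. In each even degree the image of $(u_\C)_*$ is
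therefore $\{(a,b)\in\Z^2: a\equiv b \bmod 2\}$. So the real cokernel of
$nu$ has exponent $n$, and the complex one has exponent $2n$.

In an exact triangle
$E\xrightarrow{\psi}E'\to E''\xrightarrow{\psi'}E[1]$ we have
$\ker\psi'_*\cong\coker\psi_*$, also after complexification. Taking
$\psi=nr$ and $\psi=nu$ gives the examples for kernels. For $n=1$, the
exclusions above force $r,u,r',u'$ to have types $\mathsf{NS}$,
$\mathsf{SN}$, $\mathsf{NI}$, $\mathsf{IN}$.
\end{proof}

For the conjecture with all coefficients the answer is the opposite one.

\begin{theorem}\label{thm:all}
For every group $\Gamma$, the assembly map is injective for all real
coefficient algebras if and only if it is injective for all complex ones.
The same holds for surjectivity.
\end{theorem}

\begin{remark}
The assertion on surjectivity follows formally from \cite{MN,Sch}. The
assertion on injectivity applies, for example, to the complex injectivity
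theorem for lacunary hyperbolic groups in \cite{AFS}.
\end{remark}

Theorems \ref{thm:universal} and \ref{thm:all} have a common source. Give
each group $H$ a proper left invariant metric $d$ with integer values. Let
$\Prob(H)\subset\ell^1(H)$ be the space of probability measures, and put
\[
 M_L=\{\nu\in\Prob(H): \Var_\nu(f)\le L^2
 \text{ for all finitely supported $1$-Lipschitz } f\colon H\to\R\}.
\]
A \emph{ghost ray} is a continuous path $(\nu_t)_{0\le t<1}$ in some $M_L$
with $\|\nu_t\|_\infty\to0$ as $t\to1$.

\begin{theorem}\label{thm:general}
Suppose that the assembly map of $H$ is not injective for some coefficient
algebra. Then every group containing $\bigoplus_{\mathbb N}H$ is universal.
More precisely, each of the following statements implies the next.
\begin{enumerate}
\item[(a)] $\mu_B$ is not injective for some $H$-$C^*$-algebra $B$.
\item[(b)] $H$ has a ghost ray.
\item[(c)] There are a commutative $H$-$C^*$-algebra $C$ and a weak
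equivalence $\iota\in KK^H(c_0(H),C)$ with $j(\iota)=0$.
\item[(d)] Every group containing $\bigoplus_{\mathbb N}H$ is universal.
\end{enumerate}
Moreover, some finitely generated torsion-free group satisfies (b).
\end{theorem}

Ghost projections and the mapping cone used for (c) come from \cite{HLS}.
The idea of cancelling a class along an infinite tower of expanding graphs
appears in \cite{OA}; we use no result of that preprint. The step from (a)
to (b) uses the algebra of \cite{HKT}, presented as in \cite{GWY}, and
slowly varying Bott elements in the spirit of \cite{CGM,Yu}. That step is
not needed for Theorem \ref{thm:universal}.

\section{Proofs of the theorems}

We use the following known facts.
\begin{enumerate}
\item[(F1)] $KK^\Gamma$ is triangulated and has countable direct sums.
Restriction, induction and descent preserve triangles and sums, and $\mu$
is a natural transformation of homological functors. Each $B$ lies in a
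triangle $P\to B\to N\to P[1]$ with $\mu_P$ bijective and $N$ weakly
equivalent to $0$. See \cite{MN}, which includes the real case.
\item[(F2)] $\mu_B$ is bijective if $B$ is proper \cite{CEM}.
\item[(F3)] A morphism $B\to B'$ which induces isomorphisms
$K_*(B_\C\rtimes G)\cong K_*(B'_\C\rtimes G)$ for all finite subgroups $G$
induces an isomorphism on $\Kt_*$ \cite{CEO,MN}.
\end{enumerate}
The real cases of (F2) and (F3) follow from the complex ones by
\cite[Corollary 2.13 and Lemma 3.1]{Sch}.

Assume Theorem \ref{thm:general} for the moment. If $H$ is the group in its
last sentence, then the wreath product $H\wr\Z$ proves Theorem
\ref{thm:universal}.

In Theorem \ref{thm:all}, the real statements contain the complex ones. If
real injectivity fails, then (c) holds for $\Gamma$. Hence $\mu_{C_\C}$ is
the zero map on a group isomorphic to $K_*(\C)$, and complex injectivity
fails, even rationally. If all complex assembly maps are surjective, take
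$N$ as in (F1). Then $\mu_{N_\C}$ is bijective, its source being zero.
Hence $\mu_{B_\C}$ is bijective, and so is $\mu_B$ by \cite{Sch}.

It remains to prove Theorems \ref{thm:constraints} and \ref{thm:general}.

\subsection*{Proof of Theorem \ref{thm:constraints}}

By \cite{Sch}, both sides of the assembly map fit into exact sequences
\[
 \cdots\to K_{q-1}^\R\xrightarrow{\eta}K_q^\R\xrightarrow{c}K_q^\C
 \xrightarrow{\delta}K_{q-2}^\R\xrightarrow{\eta}\cdots
\]
with $\eta^3=0$, and $\mu$ commutes with all the maps.

Let $\mu_B$ be injective and $\mu_{B_\C}$ surjective. Given
$y\in K_*(B\rtimes\Gamma)$, write $cy=\mu x'$. Then $\mu\delta x'=0$, so
$\delta x'=0$ and $x'=cx$ for some $x$. Thus $y-\mu x$ lies in the image of
$\eta$. So $\eta$ is surjective and nilpotent on $\coker\mu_B$, which is
therefore zero.

Let $\mu_B$ be surjective and $\mu_{B_\C}$ injective. Suppose
$x\in\ker\mu_B$ and $\eta x=0$, and write $x=\delta x'$. Then
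$\delta\mu x'=0$, so $\mu x'=c\mu x''$ for some $x''$. Hence $x'=cx''$ and
$x=0$. So $\eta$ is injective and nilpotent on $\ker\mu_B$, which is
therefore zero. In both cases the five lemma completes the proof of (1).

The operations $c$, $r$ and $\beta^{\pm1}$ act on kernels and cokernels. We
have $rc=2$ and $cr=1+\tau$, where complex conjugation $\tau$ anticommutes
with $\beta$. Hence $cr+\beta cr\beta^{-1}=2$, and (2) follows. \qed

\subsection*{A group with a ghost ray}

Choose primes $p_k$ with $4^k<p_k<2\cdot4^k$. Let $X_k$ be the Cayley graph
of $SL_2(\mathbb F_{p_k})$ for the generators
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. These graphs
are expanders \cite{Lub}, so $\diam X_k=O(k)$. For large $k$ we have
$\girth X_k\ge k$ \cite{Mar} and $8\le|X_k|/|X_{k-1}|\le1000$.

We build a connected graph $\Theta$ with \emph{levels} $X_k$,
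$k\ge2^{j_0}$, where $j_0$ is large. Once the levels below $k$ are in
place, add $X_k$. Then treat the vertices $x\in X_{k-1}$ one at a time.
Join $x$ to a vertex of $X_k$ which has not been used yet and has distance
greater than $k$ from $x$ in the current graph. This is possible, because
all degrees stay at most $6$ and $6^{k+1}+|X_{k-1}|<|X_k|$. Considering the
last edge added to a cycle, we see that
\begin{equation}\label{eq:cycle}
 \text{a simple cycle whose highest level is $k$ has length at least $k$.}
\end{equation}

We use Osajda's theorem \cite[Theorem 2.7]{Osa}. Let $0<\lambda\le1/6$, and
let $(W_i)$ be finite connected graphs with bounded degree and bounded
ratio $\diam W_i/\girth W_i$. Suppose that the numbers
$\gamma_i=\lfloor\lambda\girth W_i\rfloor$ exceed $1$ and increase
strictly. Then $\bigsqcup W_i$ has a reduced labelling by a finite alphabet
such that the label of a non-backtracking path of length $\gamma_i$ in
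$W_i$ occurs on no other path.

For $j\ge j_0$, let $W_j\subset\Theta$ be the full subgraph on the levels
in $[2^{j-1},2^{j+2}]$. There is $a\ge1$, independent of $j$ and $j_0$,
with
\[
 \diam W_j\le a2^j,\qquad 2^j/a\le\girth W_j\le a2^j .
\]
Put $\lambda=1/(12a)$. Choose $N\ge4$ with $2^N\ge2a^2$, and take $j_0$ so
large that $\lambda2^{j_0}\ge2a$. For $j$ in one residue class modulo $N$,
the graphs $W_j$ are disjoint and satisfy the hypotheses of Osajda's
theorem. We obtain $N$ labellings. Label each oriented edge of $\Theta$ by
the $N$-tuple of its labels, with a blank for each residue class whose
graphs miss the edge. All edges at a given vertex lie in a common $W_j$, so
this is a reduced labelling by a finite alphabet.

Consider a non-backtracking path of length
$\lfloor\lambda\girth W_j\rfloor$ which starts at a level
$k\in[2^j,2^{j+1})$. Its length is at most $2^j/12\le k/12$, so it stays in
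$W_j$. Any path with the same label has no blank in the coordinate
$j\bmod N$. It therefore lies in a single $W_{j'}$ with $j'\equiv j$, and
so equals the given path.

By \eqref{eq:cycle}, a piece contained in a simple cycle is thus shorter
than one twelfth of the cycle. So $\Theta$ satisfies the graphical
condition $C'(1/6)$. Let $H$ be generated by the alphabet, with the labels
of closed paths as relators. Then $H$ is torsion-free and $\Theta$ injects
into its Cayley graph \cite[Theorem 2.18 and Lemma 4.1]{Gru}. (It suffices
to know this for finite subgraphs, since both conclusions pass to the
direct limit.)

Give $H$ the word metric, and let $\nu_k$ be the uniform measure on
$X_k\subset H$. By the Poincar\'e inequality for expanders there is $L$
with $\Var_{\nu_k}(f)\le L^2$ for all $k$ and all $1$-Lipschitz $f$. Let
$m_k$ be the mean of $f$ on $X_k$. Averaging over the edges from $X_{k-1}$
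to $X_k$ gives $|m_{k-1}-m_k|\le1+1000L$. So the variance is uniformly
bounded on all segments $[\nu_{k-1},\nu_k]$. Their concatenation is a ghost
ray. This proves the last sentence of Theorem \ref{thm:general}.

\subsection*{From a ghost ray to a vanishing descent}

Testing on the functions $(R-d(\cdot,A))_+$, with $A$ finite, and then
exhausting, we get for $\nu\in M_L$ and all $A,A'\subset H$
\begin{equation}\label{eq:conc}
 d(A,A')\ge R\quad\Longrightarrow\quad R^2\nu(A)\nu(A')\le L^2 .
\end{equation}
Let $p_\nu$ be the projection of $\ell^2(H)$ onto the line through
$\sqrt\nu$. The next lemma is a uniform version of a theorem of Li,
\v Spakula and Zhang \cite{LSZ}. We include a proof.

\begin{lemma}\label{lem:approx}
For $L,\varepsilon>0$ there is $R'$ such that each $p_\nu$, $\nu\in M_L$,
is within $\varepsilon$ of an operator of propagation at most $R'$.
\end{lemma}

\begin{proof}
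Let $0<\delta\le1/12$ and $R=L/\delta$, and let $N$ be the size of an
$R$-ball. Put $a(x,y)=\min(\nu(x),\nu(y))$ if $0<d(x,y)\le R$, and
$a(x,y)=0$ otherwise. Extend $a$ to pairs of sets by summation.

Given $A\subset H$, delete a point of least mass from each pair in
$A\times A^c$ of distance at most $R$. The deleted mass is at most
$a(A,A^c)$. By \eqref{eq:conc}, what remains of $A$ or of $A^c$ has mass
less than $\delta$. Thus
\begin{equation}\label{eq:cut}
 a(A,A^c)\ge\min(\nu(A),\nu(A^c))-\delta .
\end{equation}
Since $a$ is summable, Zorn's lemma gives a maximal set $E$ with
$\nu(E)\le1/2$ and $a(E,E^c)\le\nu(E)/2$. Put $Y=E^c$. By \eqref{eq:cut},
$\nu(E)\le2\delta$ and $a(E,Y)\le\delta$.

Let $A\subset Y$ with $\nu(A)\le\nu(Y)/2$. Then
$a(A,Y\setminus A)\ge\nu(A)/2$. Indeed, if $\nu(E\cup A)\le1/2$, this
follows from maximality. Otherwise $\nu(A)\ge4\delta$, and \eqref{eq:cut}
gives $a(A,Y\setminus A)\ge\nu(A)-2\delta$.

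By Cheeger's inequality, the operator
$\Delta f(x)=\nu(x)^{-1}\sum_{y\in Y}a(x,y)(f(x)-f(y))$ on $L^2(Y,\nu)$ has
spectrum in $\{0\}\cup[1/(8N),2N]$, and its kernel consists of the
constants. So the powers of $1-\Delta/(2N)$ converge to the projection onto
the constants, at a rate depending only on $N$. Multiplication by
$\sqrt\nu$ turns this projection into one within $\sqrt{2\delta}$ of
$p_\nu$. Now take $\delta$ small.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
Let $(\nu_t)$ be a ghost ray. The path $p_t=p_{\nu_t}$ is norm continuous.
Let $A_0$ be the algebra of bounded continuous functions
$[0,1)\to c_0(H)$ which vanish at $0$, with $H$ acting by right
translation. It contains the ideal $I=C_0(0,1)\otimes c_0(H)$. The
evaluations embed $A_0\rtimes H$ isometrically in
$C_b([0,1),\cK(\ell^2H))$.

Compress the approximants of Lemma \ref{lem:approx} to finite sets, and
patch them by a partition of unity in $t$. This shows that $(tp_t)_t$ lies
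in $A_0\rtimes H$, hence in $A\rtimes H$ for a separable invariant algebra
$I\subset A\subset A_0$. Functional calculus gives
\[
 \kappa\colon C_0(0,1]\to A\rtimes H,\qquad \kappa(h)=(h(t)p_t)_t .
\]
The matrix entries of $p_t$ are at most $\|\nu_t\|_\infty$. So all Fourier
coefficients of $\kappa(h)$ lie in $I$, and $\kappa(h)$ maps to zero in the
reduced crossed product $(A/I)\rtimes H$.

Let $C'$ be the mapping cone of $A\to A/I$, and let $\iota'\colon I\to C'$
be the inclusion. The quotient $C'/I$ is an equivariantly contractible
commutative algebra. The extension has a completely positive contractive
section, which can be averaged over any finite subgroup. Hence $\iota'$ is
a weak equivalence.

The algebra $C'\rtimes H$ is the mapping cone of
$A\rtimes H\to(A/I)\rtimes H$. So $(\kappa,0)$ is a homomorphism from the
contractible algebra $C_0(0,1]$ to $C'\rtimes H$. Its restriction to
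$C_0(0,1)$ is the composite
\[
 C_0(0,1)\xrightarrow{\ \kappa\ }C_0((0,1),\cK)=I\rtimes H
 \xrightarrow{\ j(\iota')\ }C'\rtimes H .
\]
The first arrow is the inclusion of a full corner, hence a KK-equivalence.
Therefore $j(\iota')=0$. Suspending seven more times and using Bott
periodicity gives $\iota$, with $C=C_0(\R^7)\otimes C'$.
\end{proof}

\subsection*{Realizing all morphisms}

We have no control over the rest of $K_*(C\rtimes H)$. Infinitely many
commuting copies of $H$ allow us to remove it.

\begin{proposition}\label{prop:null}
If $H$ satisfies (c) and $\bigoplus_{\mathbb N}H\subset\Gamma$, there is a
weak equivalence $c_0(\Gamma)\to B_\infty$ such that
$B_\infty\rtimes\Gamma$ is KK-equivalent to $0$.
\end{proposition}

\begin{proof}
Let $H^n$ act factorwise on $C^{\otimes n}$, and put
$B_n=\Ind_{H^n}^\Gamma C^{\otimes n}$. Thus $B_0=c_0(\Gamma)$. Induction in
stages gives $B_n=\Ind_{H^{n+1}}^\Gamma(C^{\otimes n}\otimes c_0(H))$, so
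we can define
\[
 f_n=\Ind_{H^{n+1}}^\Gamma(1\otimes\iota)\in KK^\Gamma(B_n,B_{n+1}).
\]
Each finite subgroup of $H^{n+1}$ has finite image in the last factor, so
$1\otimes\iota$ is a weak equivalence. By the double coset formula, so is
$f_n$. Reduced crossed products by product groups are minimal tensor
products. Hence Green's imprimitivity theorem identifies $j(f_n)$ with
\[
 1_{(C\rtimes H)^{\otimes n}}\otimes j(\iota)=0 .
\]

Define $B_\infty$ as the homotopy colimit, that is, by a triangle
\[
 \bigoplus B_n\xrightarrow{\,1-f\,}\bigoplus B_n\to B_\infty\to
 \bigoplus B_n[1],
\]
where $f$ is the shift with components $f_n$. On restriction to a finite
subgroup this is a homotopy colimit of isomorphisms. So $B_0\to B_\infty$
is a weak equivalence. On the other hand $j(1-f)=1$, so
$B_\infty\rtimes\Gamma\simeq0$.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(d)]
Form a triangle $N\xrightarrow{v}c_0(\Gamma)\to B_\infty\to N[1]$. Then $N$
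is weakly equivalent to $0$, and $j(v)$ is a KK-equivalence
$N\rtimes\Gamma\simeq\R$. Given $\varphi$, choose a triangle
$D\xrightarrow{\psi}E\xrightarrow{\varphi}E'\to D[1]$ in $KK$. Define $B$
and $w$ by a triangle
\[
 N\otimes D\xrightarrow{\,v\otimes\psi\,}c_0(\Gamma)\otimes E
 \xrightarrow{\,w\,}B\to N\otimes D[1]
\]
in $KK^\Gamma$. Its first term is weakly equivalent to $0$, so $w$ is a
weak equivalence. After descent, $j(v)$ identifies the first arrow with
$\psi$. This identification extends to an isomorphism of triangles, which
carries $j(w)$ to $\varphi$.
\end{proof}

Theorem \ref{thm:universal} and Corollary \ref{cor:eight} are now proved.

\subsection*{Groups without ghost rays}

For (a)$\Rightarrow$(b) we fix a group $\Gamma$ without a ghost ray and
show that every $\mu_B$ is injective. By (F2) we may assume that $\Gamma$
is infinite. Let $P_n\subset\Prob(\Gamma)$ be the Rips complex of measures
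whose support has diameter at most $n$. A set is \emph{$\Gamma$-compact} if
it is the union of the translates of a compact set.

\begin{lemma}\label{lem:clopen}
For $L\ge n$, the set $P_n$ lies in a $\Gamma$-compact open subset $K$ of
$M_L$.
\end{lemma}

\begin{proof}
Let $K$ consist of the points joined to $P_n$ by a finite chain in $M_L$
with steps of $\ell^1$-length less than $1/3$. It is invariant, open and
closed. By \eqref{eq:conc}, the set $\{\nu\in M_L:\nu(e)\ge\delta\}$ is
compact for each $\delta>0$. So it suffices to bound $\|\cdot\|_\infty$
away from zero on $K$.

Choose a maximal $1/3$-separated subset of $K/\Gamma$, and join two of its
points if their distance is less than $1$. For each $\delta>0$, only
finitely many vertices satisfy $\|\nu\|_\infty\ge\delta$. If
$\|\nu-\nu'\|_1<1$, then $\nu'(F)>\nu(F)-1/2$ for all $F\subset\Gamma$. So
$\|\cdot\|_\infty$ is bounded away from zero on each open ball of radius
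$1$, and on the open $1$-neighbourhood of $P_n$. Hence the graph is locally
finite and has finitely many components. If it is finite, we are done.

Otherwise K\"onig's lemma gives $\nu_i\in M_L$ with
$\|\nu_i-\nu_{i+1}\|_1<1$ and $\|\nu_i\|_\infty\to0$. Let $f$ be finitely
supported and $1$-Lipschitz, with means $m_i$. Integrate
\[
 (m_i-m_{i+1})^2\le2(f-m_i)^2+2(f-m_{i+1})^2
\]
against $\min(\nu_i,\nu_{i+1})$, which has mass at least $1/2$. This gives
$(m_i-m_{i+1})^2\le8L^2$. So the segments $[\nu_i,\nu_{i+1}]$ lie in
$M_{2L}$ and form a ghost ray, a contradiction.
\end{proof}

Let $\cH=\ell^2(\Gamma)\oplus\R$, with norm $|\cdot|$ and the left
translation action. Give $Z=\{z=(\xi,t)\in\cH:t\ge0\}$ the coarsest
topology for which $|z|$ and all coordinates $z(x)=\xi(x)$ are continuous.
It is locally compact and second countable, and it induces the
$\ell^1$-topology on $\Prob(\Gamma)$. For finite $F\subset\Gamma$, put
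$z^F=z-z|_F$.

Let $\Cl(\cH)$ be the Clifford $C^*$-algebra, with $v=v^*$ and $v^2=|v|^2$
for $v\in\cH$. Let $\cA$ be the $C^*$-algebra of bounded functions
$Z\to\Cl(\cH)$ generated by
\[
 \phi(z),\qquad\phi(z)\delta_x,\qquad\phi(z)z
 \qquad(\phi\in C_c(Z),\ x\in\Gamma).
\]
Put $S=C_0(-1,1)\subset C_0(\R)$. Functional calculus defines an
equivariant homomorphism $\theta\colon S\to\cA$, $\theta(h)(z)=h(z)$. All
algebras are regarded as ungraded. The following is a form of the
periodicity theorem of \cite{HKT}.

\begin{lemma}\label{lem:bott}
For every $B$, the map $\theta\otimes1_B$ induces an isomorphism on
$\Kt_*$.
\end{lemma}

\begin{proof}
Let $G\subset\Gamma$ be a finite subgroup, and let $F$ be a union of an
even number of $G$-orbits. Then $V=\R^F$ has an invariant complex
structure. Let $\cA_F$ be generated as above by those $\phi$ which depend
only on $(z|_F,|z^F|)$. The algebra $\cA$ is the direct limit of the
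$\cA_F$. Sending the last basis vector $e_0$ of $V\oplus\R$ to $z^F/|z^F|$
identifies $\cA_F$ with
\[
 \{a\in C_0(V\times[0,\infty),\Cl(V\oplus\R)):a(v,0)\in\Cl(V)\}.
\]
Let $\omega\in\Cl(V)_\C=\operatorname{End}(\Lambda_\C^*V)$ be the grading
operator. The substitutions $e_0\mapsto\pm\omega$ identify $(\cA_F)_\C$
with $C_0(V\times\R,\Cl(V)_\C)$, and $\theta(h)$ with $h(v+t\omega)$. This
is the suspended Bott element of $V$, which is invertible in $KK^G$
\cite{Kas}. Pass to the limit over $F$ and apply (F3).
\end{proof}

Let $X$ be a locally compact, proper, $\Gamma$-compact space, and let
$O\subset X\times Z$ be open and invariant. A \emph{field} is an
equivariant map $b\colon O\to\cH$ which is locally of the form $v+cz$,
where $c$ is a continuous real function and $v$ is a continuous map to some
$\R^F$. Then $|b|$ is continuous. If $\{|b|\le1\}$ is $\Gamma$-compact,
extension by zero defines an equivariant homomorphism
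\[
 \theta_b\colon S\otimes C_0(X)\to\cA\otimes C_0(X),\qquad
 h\otimes\psi\mapsto\psi\,h(b).
\]
Indeed, for $\psi\in C_c(X)$ the function $\psi\,h(b)$ has compact support
in $O$, and $h$ can be approximated by polynomials.

Suppose only that the zero set of $b$ is $\Gamma$-compact. Multiplying $b$
by a suitable positive invariant function makes $\{|b|\le1\}$ a
$\Gamma$-compact subset of any given invariant neighbourhood of the zero
set. Convex combinations of such functions work equally well. So $b$
determines an equivariant homotopy class $[\theta_b]$. This class is
unchanged if $O$ is shrunk around the zero set. Applying the construction
to $X\times[0,1]$ shows that it is also unchanged under homotopies of
fields with $\Gamma$-compact zero set.

\begin{proposition}\label{prop:slow}
Let $X=P_n$ with $n\ge1$, and let $L\ge8n$. There are an open invariant set
$U\subset Z$ on which $\Gamma$ acts properly, and a field $b$ on
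$X\times U$, such that $\{|b|\le1\}$ is $\Gamma$-compact,
$[\theta_b]=[\theta\otimes1]$, and
\begin{equation}\label{eq:slow}
 |b(\sigma,z)-b(\sigma',z)|\le\frac{16}{L}
 \max\{d(x,x'):x\in\supp\sigma,\ x'\in\supp\sigma'\}.
\end{equation}
\end{proposition}

\begin{proof}
Take $K$ from Lemma \ref{lem:clopen}, and $\delta>0$ with $|\nu|\ge\delta$
on $K$. Let $U_0$ be the union of the open sets
$\{z:|z-\nu|<\delta/2\}$, $\nu\in K$. The action on $U_0$ is proper,
because $|\nu-g\nu'|^2\to|\nu|^2+|\nu'|^2\ge2\delta^2$ as $g\to\infty$. Put
$U=U_0\setminus\overline{M_L\setminus K}$. Then $U\cap M_L=K$, and
$\xi\ne0$ for all $(\xi,t)\in U$.

\emph{Local choices.} Consider pairs $(Q,q)$ of the following kind. The
matrix $Q$ is indexed by $\Gamma$, is positive semidefinite, has finitely
many nonzero entries, and satisfies
$|Q^{1/2}(\delta_x-\delta_y)|\le d(x,y)$. The map $q\colon Z\to\cH$ has the
form $v+cz$ as above. We claim that for each $z_0=(\xi,t)\in U$ there are a
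pair and a neighbourhood of $z_0$ on which
\begin{equation}\label{eq:key}
 m(x,z):=\langle Q(z-\delta_x)+q(z),\,z-\delta_x\rangle>L^2 .
\end{equation}
This is to hold for all $x\in\Gamma$ if $z_0\notin K$, and for all $x$
outside a finite set if $z_0\in K$. Below, $f$ denotes a finitely supported
$1$-Lipschitz function, and $Q_f=\langle f,\cdot\rangle f$.

\begin{enumerate}
\item If $\xi(y)<0$ for some $y$, take $Q=0$ and $q=-\lambda\delta_y$. If
$\sum_{y\in F}\xi(y)>1$ for a finite set $F$, take $Q=0$ and
$q=\lambda1_F$. In both cases a large $\lambda$ works.

\item Suppose $\xi\ge0$ has total mass $s\in(0,1)$, or
$\xi\in\Prob(\Gamma)\setminus M_L$. Take $Q=Q_f$ and
$q=f^2-2\langle f,z\rangle f$. Then
\[
 m(x,z)=\langle f^2,z\rangle-\langle f,z\rangle^2
\]
for every $x$. In the second case some $f$ works by the definition of
$M_L$. In the first, $f=\min(R,(2R-d(e,\cdot))_+)$ works for large $R$,
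since $m(x,z_0)/R^2\to s-s^2$.

\item Suppose $\xi\in M_L$ and $t>0$. Choose $\lambda$ with
$\lambda t^2>L^2$, and then $f$ with
$\langle f,\xi\rangle^2>L^2+\lambda/4$. Put $F=\supp f$, $Q=Q_f$ and
$q=\lambda z^F$. For $x\in F$ we have $m(x,z)\ge\lambda|z^F|^2$. For
$x\notin F$ we have
\[
 m(x,z)\ge\langle f,z\rangle^2+\lambda(|z^F|^2-|z^F|)
 \ge\langle f,z\rangle^2-\lambda/4 .
\]

\item In the remaining case $z_0\in K$. Use the pair of case (3) with
$\lambda=0$. It gives \eqref{eq:key} for $x\notin F$.
\end{enumerate}

\emph{Patching.} Cover $K$ by the translates of finitely many relatively
compact neighbourhoods from case (4). Cover the rest of $U$ by translates
of neighbourhoods from the other cases. Average the translated pairs with
an equivariant locally finite partition of unity, which exists by
properness. All conditions are convex in $(Q,q)$. We obtain equivariant
maps $Q(z)$ and $q(z)$ such that \eqref{eq:key} holds outside
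$\Gamma\cdot(F_0\times C_0)$, for a finite set $F_0\subset\Gamma$ and a
compact set $C_0\subset U$. Hence there is a $\Gamma$-compact set
$\Omega\subset X\times U$ such that, for $(\sigma,z)\notin\Omega$,
\eqref{eq:key} holds for all $x\in\supp\sigma$.

\emph{The field.} Put $T=(1+Q(z))^{1/2}$, and define the fields
\[
 u_\sigma=T(z-\sigma),\qquad w=T^{-1}q(z),\qquad
 w'=\frac{w}{\max(1,4|w|/L)},\qquad b=\frac8L(u_\sigma+w').
\]
Since $|T(\delta_x-\delta_y)|\le2d(x,y)$, we get \eqref{eq:slow}. We claim
that outside $\Omega$
\begin{equation}\label{eq:nonzero}
 |u_\sigma+w'|\ge L/4\qquad\text{and}\qquad
 u_\sigma+sw'\ne0\quad(0\le s\le1).
\end{equation}
This is clear if $|u_\sigma|\ge L/2$, because $|w'|\le L/4$. Otherwise
$|u_{\delta_x}|\le L/2+2n\le3L/4$ for $x\in\supp\sigma$. Now
\[
 |u_{\delta_x}|^2+\langle w,u_{\delta_x}\rangle\ge m(x,z)>L^2 .
\]
Averaging over $x$ gives $\langle w,u_\sigma\rangle>7L^2/16$. Hence
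$|w'|=L/4$ and $\langle w',u_\sigma\rangle>0$, and \eqref{eq:nonzero}
follows.

In particular, $\{|b|\le1\}$ is a closed invariant subset of $\Omega$. To
identify $[\theta_b]$, first deform $w'$ to $0$, using
\eqref{eq:nonzero}. Then deform $T$ linearly to $1$; the zero set stays
$\{z=\sigma\}$. Since $X\subset U$, we may now enlarge the domain to
$X\times Z$. Finally, $z-s\sigma$ deforms $z-\sigma$ to $z$, which defines
$\theta\otimes1$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Take an element of $\ker\mu_B$. After suspending $B$, we may assume that it
is represented by $x\in KK^\Gamma(C_0(X),B)$, where $X=P_n$. For each
integer $L\ge8n$, Proposition \ref{prop:slow} gives a proper algebra
$D_L=C_0(U)\cA$ and a homomorphism
\[
 \theta_L=\theta_b\colon S\otimes C_0(X)\to D_L\otimes C_0(X).
\]
Let $\theta_L^\sigma\colon S\to D_L$ be its fibre at $\sigma$, and put
$\alpha_L=\theta_L^{\delta_e}$. By \eqref{eq:slow},
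\begin{equation}\label{eq:asym}
 \|\theta_L^\sigma(h)-\alpha_L(h)\|\to0\qquad(L\to\infty),
\end{equation}
uniformly for $\sigma$ in compact sets. For $\sigma=\delta_g$ this says
that $\alpha_L(h)$ is asymptotically $g$-invariant.

For any coefficient algebra $B'$, put $E_L=(D_L\otimes B')\rtimes\Gamma$.
Both $\alpha_L(S)$ and $B'\rtimes\Gamma$ act on $E_L$ by multipliers. They
commute asymptotically, and their products lie in $E_L$. So they define a
homomorphism
\[
 (S\otimes B')\rtimes\Gamma=S\otimes(B'\rtimes\Gamma)\to
 \textstyle\prod E_L\big/\bigoplus E_L .
\]
Since $K_*(\bigoplus E_L)\to K_*(\prod E_L)$ is injective, this induces
\[
 \Phi_{B'}\colon K_*((S\otimes B')\rtimes\Gamma)\to
 \textstyle\prod K_*(E_L)\big/\bigoplus K_*(E_L).
\]
The map $\Phi$ is natural for equivariant homomorphisms in $B'$. It is then
natural on $KK^\Gamma$, because every morphism there is a composite of
homomorphisms and their KK-inverses \cite{Mey,MN}. By \eqref{eq:asym},
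$\Phi_{C_0(X)}$ is induced by the sequence $(j(\theta_L))_L$.

Let $y_0\in\Kt_*(\Gamma;S\otimes C_0(X))$ be the suspension of the class of
the identity of $C_0(X)$. Then $y=(1\otimes x)_*y_0$ is the suspension of
the given element, so $\mu(y)=0$. By naturality,
\[
 0=\Phi_B(\mu(y))=\bigl(\mu((1\otimes x)_*\theta_{L*}y_0)\bigr)_L .
\]
By (F2), $(1\otimes x)_*\theta_{L*}y_0$ vanishes in
$\Kt_*(\Gamma;D_L\otimes B)$ for large $L$. Include $D_L$ in $\cA$, where
$\theta_L$ is homotopic to $\theta\otimes1$. We obtain
$(\theta\otimes1_B)_*y=0$, and Lemma \ref{lem:bott} gives $y=0$. This
completes the proof of Theorem \ref{thm:general}.
\end{proof}

\subsection*{Variations}

The proof of Theorem \ref{thm:constraints} applies unchanged to maximal
crossed products and to the assembly map for free actions. The group of
Theorem \ref{thm:universal} is torsion-free, so Corollary \ref{cor:eight}
also holds for the reduced assembly map for free actions.

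Two questions are not settled here. First, our examples have nontrivial
coefficients, so we do not determine which of the eight types occur for
$B=\R$. Second, the step from (b) to (c) uses that an element of a reduced
crossed product is determined by its Fourier coefficients. We do not know
whether Theorem \ref{thm:universal}, or the injectivity part of Theorem
\ref{thm:all}, holds for maximal crossed products.

\end{document}
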